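\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Genic selection and Pitman's formula as frequency spectra of growing populations with neutral Poissonian mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a neutral population of varying size in which mutations occur at a constant rate and always create new alleles. We ask which laws its allele frequency spectrum can have. By running Kingman's coalescent in an environment given by a Feller diffusion, we prove that two classical laws are exactly those of a neutral, randomly growing population, simultaneously for all sample sizes. The first is Pitman's two-parameter sampling formula. The second is the equilibrium of the infinite-alleles model with genic selection and parent-independent mutation. Consequently, if a test based on allele counts is valid for all growing neutral populations, its power against this model never exceeds its level, however strong the selection. For Gibbs partitions we obtain a dichotomy. If the weights form a moment sequence, as they do for communities of non-neutral splitting trees, no valid test has any power. Otherwise there is a consistent test, valid for all neutral binary genealogies. Finally, for a fixed sample size, every law close enough to Ewens' formula is a mixture of neutral laws.
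\end{abstract}
\bigskip

\noindent{\it MSC 2020 subject classifications:} Primary 60J90; secondary 92D10, 60G09, 60J80, 60J70, 62G10.\\

\noindent{\it Key words and phrases.} frequency spectrum -- allelic partition -- infinite alleles model -- Kingman coalescent -- splitting tree -- Pitman sampling formula -- genic selection -- test of neutrality -- complete monotonicity.

\section{Introduction}

This work deals with populations of exchangeable individuals which mutate at Poisson times. Each mutation produces an allele never seen before, which is passed on to the descendants of its carrier. The alleles split a sample of $n$ individuals into families, and the \emph{frequency spectrum} $(A(k))_{k\geq1}$ counts the families of each size $k$. When the population has constant size, the law of the spectrum is Ewens' sampling formula \cite{Ew}. One of the first purposes of this formula was to test the hypothesis that the alleles are neutral \cite{Ew,Wa}.

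Real populations do not have constant size, and the spectrum has therefore been studied in many other neutral models. For Kingman's coalescent with variable population size we refer to \cite{GT,GL}. For splitting trees, which are branching populations with general lifetimes, Champagnat and Lambert \cite{CL} computed the mean of the spectrum. Champagnat and Henry \cite{CH} obtained all its joint moments, and its fluctuations were described in \cite{He}. These works start from a neutral model and derive its spectrum. We study the inverse question, on which any test of neutrality depends: which laws can the spectrum of a neutral population have, when nothing is assumed about its past size?

Two candidates are of special interest. The first is the law of the spectrum under selection \cite{Gr,EK}. It has often been observed that selection and growth leave similar traces in a sample, but the results we know of address other questions. Myers, Fefferman and Patterson \cite{MFP} showed that different neutral histories can share an expected site frequency spectrum. Joyce \cite{Jo} showed that a test of Ewens' formula against selection cannot have power tending to one, which leaves room for substantial power. The sampling formulas of \cite{DNWP,KMM} show how selection departs from neutral populations of constant size. The second candidate is Pitman's two-parameter extension of Ewens' formula \cite{Pi,PY97}. The population models known to produce it use rates which depend on the current allelic composition \cite{FH,Pet,CDERS}; see \cite{FS} for a recent account. M\"ohle \cite{Mo} proved that, apart from Ewens' case, no $\Lambda$-coalescent with neutral mutations produces it. This was recently extended to all partitions of Gibbs type \cite{AMO}.

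Our main tool is the Feller diffusion with immigration. Its families can be described in two ways. They form a Poisson point process \cite{PY82}, and, given the path of the total mass, their genealogy is a time-changed Kingman coalescent. The second description goes back to Perkins \cite{Pe}; see \cite{FoH} for models with immigration. With constant immigration both descriptions lead to Ewens' formula, as in the birth process of Tavar\'e \cite{Ta}. We let the immigration depend on time and change the clock so that the mutation rate becomes constant. The immigration rate then plays the role of a population size.

In this way we show that both candidates are \emph{exactly} neutral laws, for a population whose growth is random. The same holds for communities of splitting trees with arbitrary differences between species. In the other direction, the limit spectrum found in \cite{CL,CH} is a mixture of geometric sequences, hence completely monotone. We prove that every neutral binary genealogy has this property, up to an error of the order of the square root of the number of alleles. For Gibbs partitions it turns out to be the only obstruction to neutrality. Lastly, we show that near Ewens' formula there is no obstruction of any kind.

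Section \ref{sec:models} presents the models and Section \ref{sec:results} states the results. In Section \ref{sec:tool} we compute the allelic partition of a coalescent in a Feller environment. Section \ref{sec:rep} applies this computation to Pitman's formula, to selection and to splitting trees. Complete monotonicity and the resulting test are the subject of Section \ref{sec:cm}. Section \ref{sec:weak} treats weak departures from neutrality, by a different method.

\section{Neutral genealogies and sampling formulas}
\label{sec:models}

A \emph{sampling formula} of size $n$ is an exchangeable probability on the partitions of $[n]=\{1,\dots,n\}$. We write $A(k)$ for the number of blocks of size $k$, and $K=\sum_kA(k)$. A sampling formula is determined by the law of $(A(k))_{k\geq1}$. The sampling formulas of size $n$ form a finite-dimensional simplex, and interiors are taken in its affine hull. The \emph{paintbox} of frequencies $(p_i)$ with sum one is the partition of $\{1,2,\dots\}$ by colour, when the integers independently receive colour $i$ with probability $p_i$.

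Consider a neutral population whose effective size at time $t$ before the present is $N(t)$. Each pair of ancestral lineages merges at rate $1/N(t)$, and each lineage mutates at a constant rate $u>0$. In the time scale $\tau=\int_0^t ds/N(s)$, pairs merge at rate $1$ and lineages mutate at rate $h(\tau)/2$, where $h(\tau)=2uN(t)$. We therefore call \emph{history} any locally integrable function $h:[0,\infty)\to[0,\infty)$. The population size is recovered from
\begin{equation}\label{eq:realtime}
t=\frac1{2u}\int_0^\tau h(r)\,dr,\qquad N(t)=\frac{h(\tau)}{2u},
\end{equation}
an interval on which $h$ vanishes being an instantaneous bottleneck. Since time runs backwards, the population is \emph{growing} when $h$ is non-increasing.

Two individuals belong to the same block of the \emph{allelic partition} if no mutation lies on the path joining them in the genealogy. Equivalently, each lineage is killed at its first mutation, and the individuals it then carries form a block. A last lineage which is never killed also gives a block. We denote by $P^h$ the law of the allelic partition of $\{1,2,\dots\}$, and by $P^h_n$ that of its restriction to $[n]$. For $h\equiv\theta$ this is Ewens' formula with parameter $\theta$. Let
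\[
\cN_n=\text{closed convex hull of }\{P_n^h:\ h\text{ a history}\}.
\]
A \emph{test} is a function $\varphi$ of the partition with values in $[0,1]$, and $P(\varphi)$ is its probability of rejection under $P$. By the separation theorem for convex sets,
\begin{equation}\label{eq:duality}
P\in\cN_n\iff P(\varphi)\leq\sup_hP_n^h(\varphi)\ \text{ for every test }\varphi.
\end{equation}
Thus $\cN_n$ consists exactly of the laws against which no test valid for all histories has power above its level.

Our tests will be valid for a larger class of models. A \emph{neutral binary genealogy} of $n$ individuals has $n-1$ successive mergers, at times $t_1\leq\dots\leq t_{n-1}$ with an arbitrary joint law. Given these times and the previous mergers, each merger joins a uniformly chosen pair of lineages. Mutations fall on the lineages at rate $u$. We denote by $\cB_n$ the set of the resulting sampling formulas. By \eqref{eq:realtime}, it contains every $P^h_n$.

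In a \emph{splitting tree}, individuals have i.i.d.\ lifetimes with an arbitrary law, during which they give birth at a constant rate. Lambert \cite{La} showed that the genealogy at time $t$ is coded by i.i.d.\ branch lengths. We use two consequences. First, the population size $N_t$ satisfies
\begin{equation}\label{eq:geom}
\PP(N_t=k\mid N_t>0)=(1-q)q^{k-1},\qquad k\geq1,
\end{equation}
for some $q\in[0,1)$ depending on $t$ and on the parameters. Second, given $N_t=n$ and after a uniform labelling, the genealogy is a neutral binary genealogy \cite{LS}. Hence $\cB_n$ contains the laws of the model of \cite{CL,CH} given $N_t=n$, the ancestral family being counted as a block.

\section{Statement of main results}
\label{sec:results}

Let $\eta:[0,1)\to[0,\infty)$ be measurable and bounded on compact subsets of $[0,1)$, with $0<\int_0^1\eta<\infty$. Let $Z$ be the non-negative solution of
\begin{equation}\label{eq:Z}
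dZ_s=\eta(s)\,ds+\sqrt{2Z_s}\,dB_s,\qquad Z_0=0,
\end{equation}
where $B$ is a Brownian motion. Thus $2Z$ is a squared Bessel process with time-dependent dimension $2\eta$. The martingale $Z_s-\int_0^s\eta$ is bounded in $L^2$, so $Z$ extends continuously to $[0,1]$. On $\{Z_1>0\}$, let $g$ be the last zero of $Z$, and define a random history $h_Z$ by
\begin{equation}\label{eq:hZ}
h_Z(\tau(s))=\eta(s),\qquad\text{where }\tau(s)=\int_s^1\frac{2\,dr}{Z_r},\quad g<s<1.
\end{equation}
We set $h_Z=0$ beyond $\tau(g+)$, although we shall see that $\tau(g+)=\infty$ almost surely.

On the other hand, let $(\xi_i)$ be a Poisson point process on $(0,\infty)$ with intensity $\rho(x)dx$, where
\begin{equation}\label{eq:rho}
\rho(x)=\int_0^1\frac{\eta(s)}{(1-s)^2}\,e^{-x/(1-s)}\,ds=e^{-x}\int_0^\infty e^{-xy}\,\eta\Big(\frac y{1+y}\Big)dy .
\end{equation}
The sum $T=\sum_i\xi_i$ has mean $\int_0^1\eta$. On $\{T>0\}$, let $\Pi_n$ be the restriction to $[n]$ of the paintbox of $(\xi_i/T)$. This is a Poisson--Kingman partition \cite{PK}.

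\begin{thm}\label{thm:main}
For every partition $\pi$ of $[n]$ and every measurable $f:(0,\infty)\to[0,\infty)$,
\[
\E\big[f(T);\ T>0,\ \Pi_n=\pi\big]=\E\big[f(Z_1)\,P_n^{h_Z}(\pi);\ Z_1>0\big].
\]
\end{thm}

The first application is a neutral derivation of Pitman's formula. We write $(x)_m=x(x+1)\cdots(x+m-1)$.

\begin{thm}\label{thm:pitman}
Let $0<\alpha<1$ and $\theta>-\alpha$. Take $\eta(s)=\frac{\sin\pi\alpha}{\pi}\big(\frac s{1-s}\big)^\alpha$, and let $\E^*$ be the expectation under the probability with density proportional to $Z_1^{-\theta}e^{Z_1}$. Then, for every $n$ and every partition $\pi$ of $[n]$ with block sizes $n_1,\dots,n_k$,
\[
\E^*\big[P_n^{h_Z}(\pi)\big]=\frac{\prod_{i=1}^{k-1}(\theta+i\alpha)}{(\theta+1)_{n-1}}\prod_{i=1}^k(1-\alpha)_{n_i-1}.
\]
The population with history $h_Z$ is growing, and $N(t)\sim Ct^{-\alpha/(1-\alpha)}$ as $t\downarrow0$, for a random $C\in(0,\infty)$.
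\end{thm}

For instance, $\alpha=1/2$ corresponds to hyperbolic growth.

We turn to selection. Let $\theta>0$ and let $\nu$ be a probability on $\mathbb R$ with bounded support. Let $(p_i)$ have the Poisson--Dirichlet law with parameter $\theta$, and let $(\sigma_i)$ be an independent i.i.d.\ sequence with law $\nu$. We denote by $P^{\theta,\nu}$ the law of the paintbox of $(p_i)$ under the probability with density proportional to $\exp(\sum_i\sigma_ip_i)$. This is the equilibrium of the infinite-alleles model with genic selection, in a population of constant size where each new allele draws its scaled fitness from $\nu$ \cite{Gr,EK}. Let $\cH_\theta$ be the set of non-increasing histories bounded by $\theta$.

\begin{thm}\label{thm:selection}
For all $\theta$ and $\nu$ there is a random history $h\in\cH_\theta$ such that $P^{\theta,\nu}=\E[P^h]$. In particular, every test $\varphi$, based on a finite or an infinite sample, satisfies
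\[
P^{\theta,\nu}(\varphi)\leq\sup_{h\in\cH_\theta}P^h(\varphi).
\]
\end{thm}

\begin{rem}
The history which imitates selection is random, but the inequality only requires the test to be valid for deterministic growing populations. The theorem concerns the allele counts at one locus. It does not exclude detecting selection from sequence data, or by comparing loci which share one history.
\end{rem}

Now let $w=(w_k)_{k\geq1}$ be non-negative weights with $w_1>0$, growing at most exponentially. The \emph{Gibbs partition} $G^w_n$ gives to $\pi$ a probability proportional to $\prod_{B\in\pi}|B|!\,w_{|B|}$. Its spectrum consists of independent Poisson variables with means $w_k$, conditioned on $\sum_kkA(k)=n$. Ewens' formula is the case $w_k=\theta/k$, and in general a constant factor in the weights plays the role of the mutation rate. We call $w$ a \emph{moment sequence} if $w_k=\int q^{k-1}m(dq)$ for a finite measure $m$ with compact support in $[0,\infty)$.

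\begin{thm}\label{thm:gibbs}
\begin{itemize}
\item[(i)] If $w$ is a moment sequence, then $G_n^{cw}\in\cN_n$ for all $n\geq1$ and all $c>0$.
\item[(ii)] If it is not, then for every sufficiently large $z$ there are tests $\varphi_n$ such that, as $n\to\infty$,
\[
\sup_{P\in\cB_n}P(\varphi_n)\to0\qquad\text{and}\qquad G_n^{znw}(\varphi_n)\to1.
\]
\end{itemize}
By \eqref{eq:duality}, the condition in (i) is therefore necessary and sufficient.
\end{thm}

The weights $k^{-\beta}$ with $\beta\geq0$ and $1/(k+a)$ with $a>-1$ fall under (i). Any weights with $w_k^2>w_{k-1}w_{k+1}$ for some $k\geq 2$ fall under (ii).

Splitting trees with immigration are a classical neutral model of species abundances \cite{La2}. The next statement shows that their abundances remain neutral when the species are no longer equivalent.

\begin{cor}\label{cor:splitting}
Let each species have an arrival time, a birth rate and a lifetime distribution, and let these triples form a Poisson point process with arbitrary intensity. Suppose that the species evolve as independent splitting trees, and that the mean number of species alive at time $t$ is positive and finite. Given that $n$ individuals are alive at time $t$, and after a uniform labelling, the law of their partition into species belongs to $\cN_n$.
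\end{cor}

The tests in Theorem \ref{thm:gibbs} come from the following universal estimate. For a sequence $a$, let $\nabla a(k)=a(k)-a(k+1)$. Recall that $a$ is \emph{completely monotone} if $\nabla^ja(k)\geq0$ for all $j\geq0$ and $k\geq1$. We write $x^-=\max(-x,0)$.

\begin{thm}\label{thm:cm}
For all $j\geq0$ and $k\geq1$ there is a constant $C_{j,k}$ such that, for every $n$ and under every law in $\cB_n$,
\[
\E\left[\frac{\big((\nabla^jA(k))^-\big)^2}{K}\right]\leq C_{j,k}.
\]
\end{thm}

Our last theorem makes no assumption on the nature of the departure from neutrality.

\begin{thm}\label{thm:interior}
Let $h_0$ be a history which is eventually equal to a positive constant. For all $n\geq2$ and $\delta>0$, the law $P_n^{h_0}$ is an interior point of the convex hull of $\{P_n^h:\ \sup|h-h_0|\leq\delta\}$. In particular, Ewens' formula is an interior point of $\cN_n$.
\end{thm}

Hence, for a given sample size, any force which perturbs Ewens' formula little enough is imitated exactly by small random changes of population size. This applies for instance to balancing selection or to multiple mergers. The theorem also shows that the conclusion of Theorem \ref{thm:selection} survives small changes in the model of selection.

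\begin{cor}\label{cor:robust}
If $\nu$ has finite support, the restriction of $P^{\theta,\nu}$ to $[n]$ is an interior point of $\cN_n$ for every $n\geq2$.
\end{cor}

\section{Kingman's coalescent in a Feller environment}
\label{sec:tool}

In this section we prove Theorem \ref{thm:main}. The statement is suggested by Perkins' theorem \cite{Pe}, but we give a direct computation which takes care of the zeros of $Z$ and of unbounded immigration. Fix $\lambda>0$ and set
\[
\lambda_s=\frac{\lambda}{1+\lambda(1-s)},\qquad\text{so that}\quad\lambda_1=\lambda,\quad\frac{d\lambda_s}{ds}=\lambda_s^2,\quad\int_s^1\lambda_r\,dr=\log(1+\lambda(1-s)).
\]
From \eqref{eq:rho} we get
\begin{align}
\Phi(\lambda)&:=\int_0^\infty(1-e^{-\lambda x})\rho(x)\,dx=\int_0^1\eta(s)\lambda_s\,ds,\notag\\
\kappa_k(\lambda)&:=\int_0^\infty x^ke^{-\lambda x}\rho(x)\,dx=k!\int_0^1\frac{\eta(s)(1-s)^{k-1}}{(1+\lambda(1-s))^{k+1}}\,ds.\label{eq:kappa}
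\end{align}
If $\pi$ has block sizes $n_1,\dots,n_k$, the multivariate Campbell--Mecke formula gives
\begin{equation}\label{eq:mecke}
\E\big[T^ne^{-\lambda T};\ T>0,\ \Pi_n=\pi\big]
=\E\Big[e^{-\lambda T}\sum_{i_1,\dots,i_k\text{ distinct}}\xi_{i_1}^{n_1}\cdots\xi_{i_k}^{n_k}\Big]
=e^{-\Phi(\lambda)}\prod_{i=1}^k\kappa_{n_i}(\lambda).
\end{equation}

We have to recover this expression from the coalescent. Let $(\mathcal F_s)$ be the filtration of \eqref{eq:Z}. For $0\leq a\leq b\leq1$, put $M_0(a,b)=1$. For $\ell\geq1$, put
\[
M_\ell(a,b)=\Big(\frac{Z_b}{Z_a}\Big)^{\ell}\exp\Big(-\int_a^b\frac{\ell(\ell-1+\eta(r))}{Z_r}\,dr\Big)
\]
if $Z>0$ on $[a,b]$, and $M_\ell(a,b)=0$ otherwise. These are the usual densities which raise the dimension of a Bessel process \cite[Ch.~XI]{RY}. Their exponential factor is also the probability that nothing happens to $\ell$ lineages between times $a$ and $b$.

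\begin{lem}\label{lem:mart}
On $\{Z_a>0\}$ if $\ell\geq1$, and everywhere if $\ell=0$,
\[
\E\big[M_\ell(a,b)e^{-\lambda_bZ_b}\mid\mathcal F_a\big]=\exp\Big(-\lambda_aZ_a-\int_a^b(\eta(r)+2\ell)\lambda_r\,dr\Big).
\]
Moreover, $Z_1$ has the law of $T$, and $\eta(s)\PP(Z_s=0)=0$ for almost every $s$.
\end{lem}

\begin{proof}
For $z>0$, the function $\psi(s,z)=z^\ell e^{-\lambda_sz}$ satisfies
\[
\big(\partial_s+\eta(s)\partial_z+z\partial_z^2\big)\psi=\Big(\frac{\ell(\ell-1+\eta(s))}{z}-(\eta(s)+2\ell)\lambda_s\Big)\psi,
\]
and $\psi$ is bounded because $\lambda_s\geq\lambda_0>0$. Let $\ell\geq1$, and let $\zeta_j$ be the first time after $a$ at which $Z\leq1/j$. By It\^o's formula, the process
\[
\psi(s,Z_s)\exp\Big(-\int_a^s\frac{\ell(\ell-1+\eta(r))}{Z_r}\,dr+\int_a^s(\eta(r)+2\ell)\lambda_r\,dr\Big),\qquad s\geq a,
\]
stopped at $\zeta_j$, is a martingale, bounded uniformly in $j$. As $j\to\infty$, its value at $b\wedge\zeta_j$ tends to its value at $b$ if $Z>0$ on $[a,b]$. Otherwise this value is $O(j^{-\ell})$. Dominated convergence gives the formula. For $\ell=0$ the singular term is absent and no stopping is needed.

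The case $\ell=0$ gives $\E[e^{-\lambda Z_1}]=e^{-\Phi(\lambda)}=\E[e^{-\lambda T}]$. Doing the same computation with horizon $s$ instead of $1$, and letting $\lambda\to\infty$, we find
\[
\PP(Z_s=0)=\exp\Big(-\int_0^s\frac{\eta(r)}{s-r}\,dr\Big).
\]
The integral diverges at every Lebesgue point $s$ of $\eta$ at which $\eta(s)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1: The probability of a scenario.}
Work given $Z$, on $\{Z_1>0\}$. Run the killed coalescent with history $h_Z$ in the time $s$ of \eqref{eq:hZ}, which decreases from $1$ to $g$. Each pair of lineages then merges at rate $2/Z_s$, and each lineage is killed at rate $\eta(s)/Z_s$.

A \emph{scenario} $\omega$ is a sequence of $n$ events leading from the $n$ initial lineages to none. Each event is the merger of a specified pair or the killing of a specified lineage. Let $s_\ell$ be the time of the event which occurs when $\ell$ lineages are present, so that $s_1<\dots<s_n<s_{n+1}:=1$. Let $r_\ell(s)=2$ if this event is a merger, and $r_\ell(s)=\eta(s)$ if it is a killing. Note that $r_1=\eta$. The conditional probability of $\omega$ is
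\[
Q(\omega)=\int_{g<s_1<\dots<s_n<1}\prod_{\ell=1}^n\frac{r_\ell(s_\ell)}{Z_{s_\ell}}\exp\Big(-\int_{s_\ell}^{s_{\ell+1}}\frac{\ell(\ell-1+\eta(r))}{Z_r}\,dr\Big)ds_\ell .
\]
We set $Q(\omega)=0$ on $\{Z_1=0\}$. Since $\prod_\ell(Z_{s_{\ell+1}}/Z_{s_\ell})^\ell=Z_1^n/\prod_\ell Z_{s_\ell}$, we have
\[
Z_1^n\,Q(\omega)=\int_{0<s_1<\dots<s_n<1}\prod_{\ell=1}^nr_\ell(s_\ell)M_\ell(s_\ell,s_{\ell+1})\,ds_\ell .
\]

{\bf Step 2: Averaging over $Z$.}
Multiply by $e^{-\lambda Z_1}$, take expectations, and apply Lemma \ref{lem:mart} for $\ell=n,n-1,\dots,1$. For $\ell\geq2$, the indicator of $\{Z_{s_\ell}>0\}$ is absorbed by $M_{\ell-1}$. For $\ell=1$ it can be dropped, by the last assertion of the lemma and because $r_1=\eta$. We finally apply the lemma with $\ell=0$ on $[0,s_1]$. As $\sum_\ell\ell\int_{s_\ell}^{s_{\ell+1}}\lambda_r\,dr=\sum_\ell\int_{s_\ell}^1\lambda_r\,dr$, the result is
\begin{equation}\label{eq:scenario}
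\E\big[Z_1^ne^{-\lambda Z_1}Q(\omega)\big]=e^{-\Phi(\lambda)}\int_{0<s_1<\dots<s_n<1}\prod_{\ell=1}^n\frac{r_\ell(s_\ell)\,ds_\ell}{(1+\lambda(1-s_\ell))^2}.
\end{equation}

{\bf Step 3: Summing over scenarios.}
Let $Q(\pi)$ be the sum of $Q(\omega)$ over the scenarios which produce $\pi$. Choosing such a scenario with its times amounts to choosing, separately for each block, a sequence of mergers followed by a killing, with their times. The sum of the integrals in \eqref{eq:scenario} therefore factorises over the blocks. A block of size $m$ has $\prod_{i=2}^m\binom i2=m!(m-1)!/2^{m-1}$ sequences of mergers, and each merger has weight $2$. Its factor is thus
\[
m!\int_0^1\frac{\eta(s)}{(1+\lambda(1-s))^2}\Big(\int_s^1\frac{dr}{(1+\lambda(1-r))^2}\Big)^{m-1}ds .
\]
The inner integral equals $(1-s)/(1+\lambda(1-s))$, so this factor is $\kappa_m(\lambda)$ by \eqref{eq:kappa}. Comparing with \eqref{eq:mecke}, we obtain
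\begin{equation}\label{eq:laplace}
\E\big[Z_1^ne^{-\lambda Z_1}Q(\pi)\big]=\E\big[T^ne^{-\lambda T};\ T>0,\ \Pi_n=\pi\big],\qquad\lambda>0.
\end{equation}

On $\{Z_1>0\}$, $Q(\pi)$ is the probability that the allelic partition is $\pi$ and that all the lineages are killed. Hence $Q(\pi)\leq P_n^{h_Z}(\pi)$. Summing \eqref{eq:laplace} over $\pi$, and using that $Z_1$ has the law of $T$, we find that $\sum_\pi Q(\pi)=1$ almost surely on $\{Z_1>0\}$. So $Q(\pi)=P_n^{h_Z}(\pi)$, and the theorem follows from \eqref{eq:laplace} by the injectivity of the Laplace transform.
\end{proof}

\begin{rem}\label{rem:infinite}
For $n=1$, the last paragraph shows that $\int_g^1\eta(s)\,ds/Z_s=\infty$. Since $\eta$ is integrable, and bounded near $g$, it follows that $\tau(g+)=\infty$ almost surely on $\{Z_1>0\}$.
\end{rem}

\section{Proofs of the representation formulas}
\label{sec:rep}

Each of the following proofs consists in choosing $\eta$ and $f$ in Theorem \ref{thm:main}. The Poisson--Kingman descriptions of the first two laws are classical, see \cite{PY97,PK} and \cite{Gr}. We include the short computations.

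\subsection{Proof of Theorem \ref{thm:pitman}}

Since $\Gamma(1+\alpha)\Gamma(1-\alpha)=\pi\alpha/\sin\pi\alpha$, formula \eqref{eq:rho} gives $\rho(x)=\alpha x^{-1-\alpha}e^{-x}/\Gamma(1-\alpha)$. This intensity is infinite, so $T>0$ almost surely. Formula \eqref{eq:mecke} holds here for all $\lambda>-1$, with
\[
\Phi(\lambda)=(1+\lambda)^\alpha-1,\qquad\kappa_m(\lambda)=\alpha(1-\alpha)_{m-1}(1+\lambda)^{\alpha-m}.
\]
We insert it in the identity $z^{-\theta}e^z=\Gamma(\theta+n)^{-1}\int_0^\infty y^{\theta+n-1}z^ne^{-(y-1)z}\,dy$, and get
\begin{align*}
\E\big[T^{-\theta}e^T;\ \Pi_n=\pi\big]&=\frac{e\,\alpha^k\prod_i(1-\alpha)_{n_i-1}}{\Gamma(\theta+n)}\int_0^\infty y^{\theta+k\alpha-1}e^{-y^\alpha}dy\\
&=\frac{e\,\alpha^{k-1}\Gamma(\theta/\alpha+k)}{\Gamma(\theta+n)}\prod_{i=1}^k(1-\alpha)_{n_i-1}.
\end{align*}
For $n=1$ this is the normalising constant $\E[Z_1^{-\theta}e^{Z_1}]$, which is therefore finite. Dividing by it and applying Theorem \ref{thm:main} with $f(z)=z^{-\theta}e^z$ gives the formula.

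The history $h_Z$ is non-increasing because $\eta$ is increasing. As $s\uparrow1$ we have $\tau(s)\sim2(1-s)/Z_1$. Thus $h_Z(\tau)$ is equivalent to a positive multiple of $\tau^{-\alpha}$ as $\tau\downarrow0$, and \eqref{eq:realtime} gives the behaviour of $N(t)$.\qed

\subsection{Proof of Theorem \ref{thm:selection}}
\label{ssec:selection}

Adding a constant to all the fitnesses does not change $P^{\theta,\nu}$. We may therefore assume that the maximum of the support of $\nu$ is $0$. We choose
\begin{equation}\label{eq:etasel}
\eta(s)=\theta\,\nu\Big(\Big[-\frac s{1-s},0\Big]\Big),\qquad\text{so that}\quad\rho(x)=\frac{\theta e^{-x}}x\int e^{\sigma x}\,\nu(d\sigma).
\end{equation}
Since $\eta$ is non-decreasing and bounded by $\theta$, we have $h_Z\in\cH_\theta$.

Let $(\gamma_i)$ be the ranked points of a Poisson process with intensity $\theta e^{-x}dx/x$, carrying i.i.d.\ marks $\sigma_i$ with law $\nu$. The sum $S=\sum_i\gamma_i$ has the gamma law of shape $\theta$. It is independent of $(p_i,\sigma_i)_i$, where $p_i=\gamma_i/S$ is a Poisson--Dirichlet sequence with parameter $\theta$. Under the probability with density proportional to $\exp(\sum_i\sigma_i\gamma_i)$, the exponential formula shows that $(\gamma_i)$ is a Poisson process with intensity $\rho$. Hence, for a constant $c>0$ which depends neither on $f$ nor on $\pi$,
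\[
\E\big[f(T);\ \Pi_n=\pi\big]=c\int_0^\infty f(z)z^{\theta-1}e^{-z}\,\E\big[e^{z\sum_i\sigma_ip_i};\ \Pi'_n=\pi\big]dz,
\]
where $\Pi'_n$ is the paintbox of $(p_i)$ restricted to $[n]$. The last expectation is continuous in $z$. Let $h_j$ have the law of $h_Z$ given $1\leq Z_1\leq1+1/j$. Taking for $f$ the indicator of $[1,1+1/j]$ in Theorem \ref{thm:main}, we obtain
\begin{equation}\label{eq:limit}
\E\big[P_n^{h_j}(\pi)\big]\underset{j\to\infty}{\longrightarrow}P^{\theta,\nu}_n(\pi)\qquad\text{for all }n\text{ and }\pi.
\end{equation}

By Helly's theorem, $\cH_\theta$ is compact in the metrisable space $L^1_{\rm loc}$. The map $h\mapsto P^h_n(\pi)$ is continuous on it. Indeed, let $\tau_n$ be the height of Kingman's coalescent with $n$ leaves. Coupling the mutations on the same tree gives, for every $\tau>0$,
\[
\big|P_n^h(\pi)-P_n^{h'}(\pi)\big|\leq\frac n2\int_0^\tau|h-h'|+\PP(\tau_n>\tau).
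\]
A subsequence of $(h_j)$ thus converges in law to a random $h\in\cH_\theta$, and \eqref{eq:limit} shows that $\E[P^h_n]=P^{\theta,\nu}_n$ for all $n$. These restrictions determine the laws of the infinite partitions, so $\E[P^h]=P^{\theta,\nu}$.\qed

\subsection{Application to Gibbs partitions and splitting trees}

\begin{proof}[Proof of Theorem \ref{thm:gibbs} (i)]
A positive multiple of a moment sequence is a moment sequence, so we may take $c=1$. The law $G_n^w$ is unchanged when $w_k$ is replaced by $r^kw_k$, so we may assume that $m$ is carried by $[0,1/2]$. Moreover, $G_n^w$ depends continuously on $(w_1,\dots,w_n)$ as long as $w_1>0$, and $\cN_n$ is closed. By weak approximation we may then assume that $m$ has a bounded density, also denoted by $m$.

Put $\eta(s)=m\big((1-s)/(2-s)\big)$. The change of variable $q=(1-s)/(2-s)$ in \eqref{eq:kappa} gives $\kappa_k(1)=k!\,w_k$. By \eqref{eq:mecke} and Theorem \ref{thm:main},
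\[
\E\big[Z_1^ne^{-Z_1}P_n^{h_Z}(\pi);\ Z_1>0\big]=e^{-\Phi(1)}\prod_{B\in\pi}|B|!\,w_{|B|}.
\]
After normalisation, this expresses $G_n^w$ as a mixture of laws $P_n^h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:splitting}]
Let $I$ be the intensity of the species. For a species with parameters $x$, let $a(x)$ be its probability of being alive at time $t$, and let $q(x)$ be the parameter in \eqref{eq:geom}. By the marking theorem, the numbers $A(k)$ are independent Poisson variables with means
\[
w_k=\int a(x)(1-q(x))\,q(x)^{k-1}\,I(dx).
\]
This is a moment sequence with $w_1>0$, and the conditional law of the partition is $G_n^w$.
\end{proof}

\section{Asymptotic complete monotonicity of the frequency spectrum}
\label{sec:cm}

We use an urn description of the allelic partition. It is due to Donnelly and Tavar\'e \cite{DT} for populations of constant size, and to Griffiths and Lessard \cite{GL} for variable size. We recall the argument, which covers all of $\cB_n$.

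\begin{lem}\label{lem:urn}
For every neutral binary genealogy there is a random set $R\subset[n]$, with $1\in R$ and $|R|=K$, having the following property. Consider the forest on $[n]$ whose roots are the elements of $R$, and in which each $i\notin R$ independently chooses a uniform parent $U_i\in[i-1]$. Given $R$, the block sizes of the allelic partition have the law of the tree sizes of this forest.
\end{lem}

\begin{proof}
Condition on the merger times. Call a lineage \emph{active} if it is joined to some sampled individual by a path without mutation. The number of active lineages decreases by one when two of them merge or when one of them mutates. We prolong the root, so that the last active lineage eventually mutates. Let $R$ be the set of $i$ such that the step from $i$ to $i-1$ active lineages is a mutation.

The probability of each kind of event depends only on the numbers of active and inactive lineages. Hence, given $R$, the active lineages or pairs involved in the successive steps are chosen uniformly, independently of the previous choices. Given $R$ and the steps down to $i-1$, the allelic partition of the $i-1$ remaining lineages is therefore exchangeable, with a law depending only on $R$. If $i\in R$, the partition of the $i$ lineages is obtained from it by adding a singleton. If $i\notin R$, it is obtained by duplicating the merged lineage, whose block is a size-biased pick by exchangeability. The forest obeys the same recursion.
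\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cm}]
We work in the forest, given $R$. Let $\ell=k+j$. We can write $X:=\nabla^jA(k)=\sum_B\chi(|B|)$, where the sum runs over the trees. Here $\chi(k+i)=(-1)^i\binom ji$ for $0\leq i\leq j$, and $\chi=0$ elsewhere. In particular $|\chi|\leq2^j$, and $\chi$ vanishes above $\ell$.

{\bf Step 1: The variance.}
For $i\notin R$, let $X_i$ be the same sum for the forest deprived of $i$ and of its descendants. It does not depend on $U_i$, and $|X-X_i|\leq2^{j+1}$. Moreover, $X=X_i$ unless the tree of $i$ keeps at most $\ell$ vertices. This tree keeps all its vertices smaller than $i$, so each tree contains at most $\ell$ non-root vertices $i$ with $X\neq X_i$. The Efron--Stein inequality \cite[Thm.~3.1]{BLM} gives
\[
\mathrm{Var}(X\mid R)\leq\E\Big[\sum_{i\notin R}(X-X_i)^2\,\Big|\,R\Big]\leq4^{j+1}\ell K.
\]

{\bf Step 2: The mean.}
Fix $r\in R$, and let $S_m$ be the number of vertices of its tree in $[m]$, so that $S_r=1$. If $m+1\in R$, then $S_{m+1}=S_m$. Otherwise the chain moves from $x$ to $x+1$ with probability $x/m$, and stays at $x$ with the remaining probability.

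We compare each step of the second kind with a Yule process of rate one, started from $x$ and run for a time $1/m$. This process does not jump with probability $e^{-x/m}\geq1-x/m$. It jumps exactly once with probability
\[
xe^{-x/m}(1-e^{-1/m})\geq\frac xm\,e^{-(x+1)/m}\geq\frac xm-\frac{x(x+1)}{m^2}.
\]
For $x\leq\ell$, the two transitions are thus within $\ell(\ell+1)/m^2$ in total variation. We couple the two chains until they exceed $\ell$. The coupling fails with probability at most $\ell(\ell+1)\sum_{m\geq r}m^{-2}\leq2\ell(\ell+1)/r$. At its final time the Yule process has a geometric law $(1-q)q^{x-1}$, under which $\chi$ has mean $(1-q)^{j+1}q^{k-1}\geq0$. It follows that $\E[\chi(S_n)\mid R]\geq-2^{j+2}\ell(\ell+1)/r$. Since $\sum_{r\in R}1/r\leq1+\log K\leq2\sqrt K$, we get
\[
\E[X\mid R]\geq-2^{j+3}\ell(\ell+1)\sqrt K.
\]

Finally, $X^-\leq|X-\E[X\mid R]|+(\E[X\mid R])^-$. The two steps give $\E[(X^-)^2\mid R]\leq C_{j,k}K$, and $K$ is a function of $R$.
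\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gibbs} (ii)]
For $z$ large enough there is $r>0$, smaller than the radius of convergence of $\sum_kw_kx^k$, such that $a(k)=zr^kw_k$ satisfies $\sum_kka(k)=1$. Then $G_n^{znw}=G_n^{na}$. By Hausdorff's theorem \cite[Ch.~VII.3]{Fe}, every completely monotone sequence is of the form $\int_{[0,1]}q^{k-1}m(dq)$. Since $w$ is not a moment sequence, there are $j$ and $k$ such that $\nabla^ja(k)=-2\varepsilon<0$. Let $\varphi_n$ be the indicator of $\{\nabla^jA(k)\leq-\varepsilon n\}$. As $K\leq n$, Theorem \ref{thm:cm} gives
\[
P(\varphi_n)\leq\frac{C_{j,k}}{\varepsilon^2n}\qquad\text{for all }P\in\cB_n.
\]

Now let $Y(i)$, $i\geq1$, be independent Poisson variables with means $na(i)$. The variable $\sum_iiY(i)$ is a sum of $n$ i.i.d.\ integer variables with mean one and finite variance, whose law charges $0$ and $1$. By the local limit theorem, it equals $n$ with probability of order $n^{-1/2}$. By Chebyshev's inequality, $\PP(\nabla^jY(k)>-\varepsilon n)=O(1/n)$. Conditioning on $\sum_iiY(i)=n$, we conclude that $1-G_n^{na}(\varphi_n)=O(n^{-1/2})$.
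\end{proof}

\section{Weak departures from neutrality}
\label{sec:weak}

To prove Theorem \ref{thm:interior}, we regard the history as a control in a linear differential equation. We must rule out a supporting hyperplane at $P_n^{h_0}$, and such a hyperplane could be tangent to a high order. A commutation relation will show that, at the first order which does not vanish, suitable random controls have no effect on average. This is incompatible with their all pushing to the same side.

\subsection{The backward equation}

Let $V$ be the space of real polynomials of degree at most $n$ in $x_2,x_3,\dots$, where $x_k$ has degree $k$. For a sampling formula $P$ of size $n$, let $\langle P,x_{k_1}\cdots x_{k_r}\rangle$ be the probability that each of $r$ given disjoint groups, of sizes $k_1,\dots,k_r$, is contained in a block. We set $\langle P,1\rangle=1$ and extend by linearity. By M\"obius inversion on the lattice of partitions, every affine function of $P$ has the form $\langle P,F\rangle$ with $F\in V$.

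Follow the lineages of these groups backwards in time. A mutation on any of them makes the event fail. A merger inside a group of size $k$ turns it into a group of size $k-1$, which can be forgotten if $k=2$. A merger between groups of sizes $i$ and $j$ turns them into one group of size $i+j-1$. With $\partial_k=\partial/\partial x_k$, we accordingly define
\[
D=\sum_{k\geq2}kx_k\partial_k,\qquad L_1=\sum_{k\geq3}\binom k2x_{k-1}\partial_k+\frac12\sum_{i,j\geq2}ij\,x_{i+j-1}\partial_i\partial_j,\qquad L_2=\partial_2,
\]
and $G_a=L_1+L_2-\frac12D(D-1+a)$. The Markov property gives
\begin{equation}\label{eq:backward}
\langle P_n^h,F\rangle=\langle P_n^{h(t+\cdot)},\Psi_tF\rangle,\qquad\text{where }\frac{d\Psi_t}{dt}=G_{h(t)}\Psi_t,\quad\Psi_0=I.
\end{equation}
The operator $\Psi_t$ is invertible. Fix $\theta>0$, write $G=G_\theta$, and let $\mu$ be the linear form on $V$ given by Ewens' formula with parameter $\theta$. By \eqref{eq:backward}, $\mu G=0$. A \emph{word} is a finite, possibly empty, product of letters $G$ and $D$.

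\begin{lem}\label{lem:algebra}
We have
\begin{equation}\label{eq:relation}
[D,[D,G]]+D^2=-3[D,G]-2G-(\theta-1)D.
\end{equation}
Moreover, for every non-zero $F\in V$ there is a word $w$ such that $\mu(wF)\neq0$.
\end{lem}

\begin{proof}
The operator $L_i$ lowers the degree by $i$, so $[D,L_i]=-iL_i$. Hence $[D,G]=-L_1-2L_2$ and $[D,[D,G]]=L_1+4L_2$. Together with $L_1+L_2=G+\frac12D(D-1+\theta)$, this gives \eqref{eq:relation}. It also shows that $L_1$ and $L_2$ are linear combinations of words.

Suppose that $L_1H=L_2H=0$. For $k\geq2$,
\[
[\partial_k,L_1]=\binom{k+1}2\partial_{k+1}+\frac12\sum_{i,j\geq2,\ i+j=k+1}ij\,\partial_i\partial_j .
\]
Starting from $\partial_2H=0$, we deduce by induction that $\partial_kH=0$ for all $k$. So $H$ is constant. Now let $F\neq0$ have degree $m$. By what precedes, we can apply $L_1$ or $L_2$ repeatedly to its homogeneous part of degree $m$ until we reach a non-zero constant. The same product of operators annihilates the parts of lower degree. It thus maps $F$ to a non-zero constant, on which $\mu$ does not vanish.
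\end{proof}

\subsection{Proof of Theorem \ref{thm:interior} and Corollary \ref{cor:robust}}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
{\bf Step 1: A supporting hyperplane.}
Suppose that $h_0=\theta$ on $[\tau_0,\infty)$, and assume without loss of generality that $\delta<\theta$. If the theorem fails, there is $F_0\neq0$ such that $\langle P_n^{h_0},F_0\rangle=0$ and $\langle P_n^h,F_0\rangle\geq0$ whenever $\sup|h-h_0|\leq\delta$. We use histories equal to $h_0$ before $\tau_0$, then piecewise constant, and eventually equal to $\theta$. Let $F=\Psi_{\tau_0}F_0\neq0$. Since $G_a=G+\frac12(\theta-a)D$, we get $\mu(F)=0$ and
\begin{equation}\label{eq:positive}
\mu\big(e^{t_r(G+v_rD)}\cdots e^{t_1(G+v_1D)}F\big)\geq0\qquad\text{for all }r\geq1,\ t_i\geq0,\ |v_i|\leq\delta/2 .
\end{equation}

{\bf Step 2: Extraction of the leading order.}
We use a rescaling of the kind known in control theory as a nilpotent approximation \cite{Her}. Let $W_q$ be the space of those $H\in V$ such that $\mu(wH)=0$ for every word $w$ with fewer than $q$ letters $D$. These spaces decrease, with $W_0=V$ and $W_1=\ker\mu$. By Lemma \ref{lem:algebra}, $W_q=\{0\}$ for large $q$. Moreover $GW_q\subset W_q$, and $DW_q\subset W_{q-1}$ for $q\geq1$.

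Choose complements $W_q=V_q\oplus W_{q+1}$, and let $S_\varepsilon$ act on $V_q$ as multiplication by $\varepsilon^q$. Then $\mu S_\varepsilon=\mu$, and the above inclusions show that the limits
\[
\bar G=\lim_{\varepsilon\downarrow0}S_\varepsilon GS_\varepsilon^{-1},\qquad\bar D=\lim_{\varepsilon\downarrow0}\varepsilon S_\varepsilon DS_\varepsilon^{-1}
\]
exist. We have $\mu\bar G=0$. Conjugating \eqref{eq:relation} by $S_\varepsilon$ and multiplying by $\varepsilon^2$, we find in the limit
\begin{equation}\label{eq:graded}
[\bar D,[\bar D,\bar G]]=-\bar D^2 .
\end{equation}

Let $j\geq1$ be such that $F\in W_j\setminus W_{j+1}$, and put $\bar F=\lim\varepsilon^{-j}S_\varepsilon F$. Then $\mu(\bar F)=0$. There is a word $w$ with exactly $j$ letters $D$ such that $\mu(wF)\neq0$. Let $\bar w$ be the same word in $\bar G$ and $\bar D$. Inserting $S_\varepsilon^{-1}S_\varepsilon$ between the letters of $w$ and letting $\varepsilon\downarrow0$ gives
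\begin{equation}\label{eq:nonzero}
\mu(\bar w\bar F)=\mu(wF)\neq0 .
\end{equation}
Let $\Sigma$ be the closed semigroup generated by the operators $e^{t(\bar G+v\bar D)}$, for $t\geq0$ and $v\in\mathbb R$. We apply \eqref{eq:positive} to the controls $\varepsilon v_i$, divide by $\varepsilon^j$, and pass to the limit in the same way. This gives
\begin{equation}\label{eq:positivebar}
\mu(U\bar F)\geq0\qquad\text{for all }U\in\Sigma .
\end{equation}

{\bf Step 3: Gaussian controls.}
For every real $a$, we have $e^{a\bar D}=\lim_{t\downarrow0}e^{t(\bar G+(a/t)\bar D)}\in\Sigma$. By \eqref{eq:graded}, the iterated commutators of order three and more vanish, so that
\[
e^{a\bar D}\bar Ge^{-a\bar D}=\bar G+a[\bar D,\bar G]-\frac{a^2}2\bar D^2 .
\]
Hence
\[
e^{-\bar D^2/2}=\lim_{a\to\infty}e^{a\bar D}e^{\bar G/a^2}e^{-a\bar D}\in\Sigma,
\]
and $U(a):=e^{a\bar D-\bar D^2/2}$ belongs to $\Sigma$ for all real $a$. If $Y$ is a standard Gaussian variable, then $\E[U(Y)]=I$ and $\E[YU(Y)]=\bar D$. Let $Y_1,\dots,Y_j$ be independent copies of $Y$, let $t_1,\dots,t_j\geq0$, and consider
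\[
X=\mu\big(U(Y_j)e^{t_j\bar G}\cdots U(Y_1)e^{t_1\bar G}\bar F\big).
\]
By \eqref{eq:positivebar}, $X\geq0$. On the other hand, $\E[X]=\mu(e^{(t_1+\dots+t_j)\bar G}\bar F)=\mu(\bar F)=0$. Thus $X=0$ almost surely, and
\[
0=\E[Y_1\cdots Y_jX]=\mu\big(\bar De^{t_j\bar G}\cdots\bar De^{t_1\bar G}\bar F\big).
\]
Differentiating in the $t_i$ at $0$, we see that $\mu(\bar w'\bar F)=0$ for every word $\bar w'$ which has $j$ letters $\bar D$ and whose leftmost letter is $\bar D$. The same holds if the leftmost letter is $\bar G$, because $\mu\bar G=0$. This contradicts \eqref{eq:nonzero}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:robust}]
When $\nu$ has finite support, the function $\eta$ in \eqref{eq:etasel} takes its values in a finite set of positive numbers. By Remark \ref{rem:infinite}, so does $h_Z$. The histories with values in this set form a closed subset of $\cH_\theta$, which therefore contains the limit $h$ constructed in Subsection \ref{ssec:selection}. Being monotone, $h$ is eventually equal to a positive constant. By Theorem \ref{thm:interior}, $P_n^h$ is almost surely an interior point of the convex set $\cN_n$, and so is its expectation.
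\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AMO} R.~R. Albuquerque, A.~M.~S. Mac\^edo and R. Ospina. Allelic partitions of $\Lambda$-coalescents given the number of alleles: sufficiency and Gibbs rigidity. arXiv:2611.30994, 2026.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{CH} N. Champagnat and B. Henry. Moments of the frequency spectrum of a splitting tree with neutral Poissonian mutations. \emph{Electron. J. Probab.} 21, 2016.

\bibitem{CL} N. Champagnat and A. Lambert. Splitting trees with neutral Poissonian mutations I: Small families. \emph{Stochastic Process. Appl.} 122, 2012.

\bibitem{CDERS} C. Costantini, P. De Blasi, S.~N. Ethier, M. Ruggiero and D. Span\`o. Wright--Fisher construction of the two-parameter Poisson--Dirichlet diffusion. \emph{Ann. Appl. Probab.} 27, 2017.

\bibitem{DNWP} M.~M. Desai, L.~E. Nicolaisen, A.~M. Walczak and J.~B. Plotkin. The structure of allelic diversity in the presence of purifying selection. \emph{Theor. Popul. Biol.} 81, 2012.

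\bibitem{DT} P. Donnelly and S. Tavar\'e. The ages of alleles and a coalescent. \emph{Adv. Appl. Probab.} 18, 1986.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz. Convergence to Fleming--Viot processes in the weak atomic topology. \emph{Stochastic Process. Appl.} 54, 1994.

\bibitem{Ew} W.~J. Ewens. The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} 3, 1972.

\bibitem{Fe} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{FH} S. Feng and F.~M. Hoppe. Large deviation principles for some random combinatorial structures in population genetics and Brownian motion. \emph{Ann. Appl. Probab.} 8, 1998.

\bibitem{FS} S. Feng and W. Sun. Dynamical models for the two-parameter Poisson--Dirichlet distribution and the Pitman--Yor process. arXiv:2606.08925, 2026.

\bibitem{FoH} C. Foucart and O. H\'enard. Stable continuous-state branching processes with immigration and Beta-Fleming--Viot processes with immigration. \emph{Electron. J. Probab.} 18, 2013.

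\bibitem{Gr} R.~C. Griffiths. Allele frequencies with genic selection. \emph{J. Math. Biol.} 17, 1983.

\bibitem{GL} R.~C. Griffiths and S. Lessard. Ewens' sampling formula and related formulae: combinatorial proofs, extensions to variable population size and applications to ages of alleles. \emph{Theor. Popul. Biol.} 68, 2005.

\bibitem{GT} R.~C. Griffiths and S. Tavar\'e. Sampling theory for neutral alleles in a varying environment. \emph{Phil. Trans. R. Soc. Lond. B} 344, 1994.

\bibitem{He} B. Henry. Approximation of the allelic frequency spectrum in general supercritical branching populations. \emph{Stochastic Process. Appl.} 132, 2021.

\bibitem{Her} H. Hermes. Nilpotent and high-order approximations of vector field systems. \emph{SIAM Rev.} 33, 1991.

\bibitem{Jo} P. Joyce. Likelihood ratios for the infinite alleles model. \emph{J. Appl. Probab.} 31, 1994.

\bibitem{KMM} P. Khromov, C.~D. Malliaris and A.~V. Morozov. Generalization of the Ewens sampling formula to arbitrary fitness landscapes. \emph{PLoS ONE} 13, 2018.

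\bibitem{La} A. Lambert. The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.} 38, 2010.

\bibitem{La2} A. Lambert. Species abundance distributions in neutral models with immigration or mutation and general lifetimes. \emph{J. Math. Biol.} 63, 2011.

\bibitem{LS} A. Lambert and T. Stadler. Birth--death models and coalescent point processes: the shape and probability of reconstructed phylogenies. \emph{Theor. Popul. Biol.} 90, 2013.

\bibitem{Mo} M. M\"ohle. On a class of non-regenerative sampling distributions. \emph{Combin. Probab. Comput.} 16, 2007.

\bibitem{MFP} S. Myers, C. Fefferman and N. Patterson. Can one learn history from the allelic spectrum? \emph{Theor. Popul. Biol.} 73, 2008.

\bibitem{Pe} E.~A. Perkins. Conditional Dawson--Watanabe processes and Fleming--Viot processes. In \emph{Seminar on Stochastic Processes 1991}, Birkh\"auser.

\bibitem{Pet} L. Petrov. Two-parameter family of diffusion processes in the Kingman simplex. \emph{Funct. Anal. Appl.} 43, 2009.

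\bibitem{Pi} J. Pitman. Exchangeable and partially exchangeable random partitions. \emph{Probab. Theory Related Fields} 102, 1995.

\bibitem{PK} J. Pitman. Poisson--Kingman partitions. In \emph{Statistics and Science: A Festschrift for Terry Speed}, IMS, 2003.

\bibitem{PY82} J. Pitman and M. Yor. A decomposition of Bessel bridges. \emph{Z. Wahrsch. Verw. Gebiete} 59, 1982.

\bibitem{PY97} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25, 1997.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{Ta} S. Tavar\'e. The birth process with immigration, and the genealogical structure of large populations. \emph{J. Math. Biol.} 25, 1987.

\bibitem{Wa} G.~A. Watterson. The homozygosity test of neutrality. \emph{Genetics} 88, 1978.

\end{thebibliography}
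\end{document}
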